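\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pf}{\rightharpoonup}
\newcommand{\pfun}{\mathrel{{\to}?}}
\newcommand{\ret}{\mathrel{\lhd}}
\newcommand{\below}{\sqsubseteq}
\newcommand{\Nat}{\mathit{Nat}}
\newcommand{\Bool}{\mathit{Bool}}
\newcommand{\id}{\mathit{id}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\fold}{\mathit{fold}}
\newcommand{\take}{\mathit{take}}
\newcommand{\Cpo}{\mathbf{Cpo}}
\newcommand{\pCpo}{\mathbf{pCpo}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\BL}{\mathbf{L}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\HasCASL}{\textsc{HasCasl}}
\DeclareMathOperator{\Fix}{Fix}
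\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ord}{ord}

\title{Bootstrapping Recursive Types:\\ Finite Order is Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine which datatypes of a lazy functional language can be constructed as complete partial orders in higher order logic. Declarations may combine strict and lazy constructors, function types, nested and polymorphic recursion, and higher kinds. In the logic of \HasCASL, which lacks excluded middle and unique choice, a type can be constructed iff its unfolding has finite order, and this condition is decidable. In particular, all strictly positive functors have initial algebras, which solves Schr\"oder's problem on lazy datatypes among the internal cpo's of a quasitopos. Necessity is established in a topos. We also exhibit a quasitopos with classical logic in which the equation $D\cong\Bool+(D\pf D)$ has no solution. For classical higher order logic with choice, we obtain an exact criterion as well: the type parameters must occur at bounded order.
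\end{abstract}

\section*{Introduction}

The usual way to keep a higher order specification consistent is to construct its datatypes instead of postulating them. When functional programs are specified, the types have to be constructed as complete partial orders (cpo's), so that they support general recursion. Schr\"oder~\cite{Sch08} carried out such constructions in the logic of the specification language \HasCASL. This logic has neither excluded middle nor unique choice, and can be interpreted in every quasitopos (see~\cite{AHS90,MPR} for examples). Assuming that the natural numbers form a flat cpo, he obtained initial algebras of polynomial functors among cpo's, i.e.\ types of finite trees with strict constructors. He singled out the extension to lazy constructors, and already to lazy lists, as an important open problem.

Behind this problem lies a more general one. A language such as Haskell allows recursion on either side of a function arrow, as well as nested and polymorphic recursion at arbitrary kinds. Which of these types can be constructed? In set theory, domain equations are solved by inverse limits~\cite{SP82}, but these require an infinite sequence of types, which higher order logic cannot in general form. Huffman~\cite{Huf09,Huf12} circumvented this in classical higher order logic with choice, using a universal domain; his construction covers equations of mixed variance whose parameters are bifinite. On the negative side, Simpson~\cite{Sim04} showed by a cardinality argument that an equation with a large parameter may be unsolvable in an elementary topos modelling synthetic domain theory. We know of no earlier exact criterion.

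Here, we give such a criterion. Unfold a type into a possibly infinite tree, discard the parts made irrelevant by empty types, and count how deeply arrows are nested to the left. The supremum is the \emph{order} of the type. We prove that \emph{a type can be constructed in all models of the logic iff its order is finite}, and that this is decidable. The positive half covers lazy lists and all other strictly positive datatypes, over arbitrary cpo's as parameters, and does not need flatness of the natural numbers. It combines the methods of universal domains~\cite{Sco76} and minimal invariants~\cite{Fre90,Pit96} with a sequence of universal cpo's, one for each order, that can be defined without unique choice.

The negative half applies even to types without parameters, and we provide two countermodels. The first is a topos, so that it has unique choice. The second is a quasitopos with classical logic, and is built from logical relations that detect the order of a type; here the obstruction has nothing to do with size. Finally, we determine what is gained by passing to classical logic with choice: there, a type can be constructed over all cpo's iff its \emph{parameters} occur at bounded order.

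The paper proceeds as follows. Sect.~\ref{sec:domains} recalls the logic and its domain theory. In Sect.~\ref{sec:lazy}, we construct initial algebras for lazy datatypes. General recursive types and their order are introduced in Sect.~\ref{sec:types}. The main theorem is stated in Sect.~\ref{sec:finite}, where its positive half is proved, and the countermodels follow in Sect.~\ref{sec:infinite}. Sect.~\ref{sec:classical} treats classical higher order logic.

\section{Domains in Partial Higher Order Logic}\label{sec:domains}

\subsection{The internal logic}

We work in the internal logic of a partial cartesian closed category (pccc) with equality, disjoint finite coproducts, and a natural numbers object (nno)~\cite{Sch06,Sch08}. A quasitopos is a finitely cocomplete pccc with equality. The logic is intuitionistic higher order logic with types $0$, $1$, and $\Nat$, products, sums, subtypes $\{x:X\mid\phi\}$, total function types $X\to Y$, and partial function types $X\pfun Y$. Subtypes correspond to regular subobjects. We put $\Bool=1+1$.

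Functions may be defined by $\lambda$-abstraction, by cases on a sum, by recursion on $\Nat$, and by restriction: $\alpha\restriction\phi$ is defined iff $\alpha$ is defined and $\phi$ holds, and then has the value of $\alpha$. Since coproducts are disjoint, there is a nowhere defined function $\bot$ between any two types. Unique choice is not available, i.e.\ a functional relation need not be the graph of a function. Thus every function has to be given by a term, while statements about functions are proved as usual in constructive mathematics.

\subsection{Cpo's and partial continuous maps}

We recall the following from~\cite[Sect.~6]{Sch08}. For a partial order $X$, order $1\pfun X$ by putting $x\below y$ iff definedness of $x\,()$ implies $x\,()\below y\,()$. Then $X$ is a \emph{cpo} if there is an operation $\bigsqcup$ which assigns suprema to $\Nat$-indexed chains in $1\pfun X$. Such a supremum is defined iff some member of the chain is defined. A partial function is \emph{continuous} if it preserves this ordering and these suprema. A cpo is \emph{pointed} if it has a least element, and a type is \emph{flat} if it is a cpo under the discrete ordering. Cpo's are closed under sums iff $\Bool$ is flat. The last condition below is therefore needed in order to speak of datatypes among cpo's at all.

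\begin{defi}
A \emph{model} is a pccc with equality, disjoint finite coproducts, and nno in which $\Bool$ is flat.
\end{defi}

Every topos with nno is a model. In any model, $0$ and $1$ are cpo's. If $X$ and $Y$ are cpo's, then so are $X+Y$, $X\times Y$, $\Nat\to X$, the type $[X\to Y]$ of total continuous functions, and the type $X\pf Y$ of partial continuous functions. Suprema of functions are pointwise. A continuous function $f$ on a pointed cpo has a least fixed point $\fix f=\bigsqcup_n f^n\bot$, which depends continuously on~$f$.

We write $\Cpo$ and $\pCpo$ for the categories of cpo's with total and with partial continuous maps, respectively, and often denote composition by juxtaposition. Composition in $\pCpo$ is continuous, and $f\bot=\bot=\bot f$. A functor on $\pCpo$, of any arity and variance, is \emph{locally continuous} if it acts on maps by total continuous functions that satisfy the functor laws in the internal logic. Examples are $+$, $\times$, and $\pf$, where $(f\times g)(x,y)=(f\,x,g\,y)$ is defined iff both components are, and $(f\pf g)\,h=g\,h\,f$.

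We write $X\ret Y$ if $X$ is a retract of $Y$ in $\pCpo$; the section is then necessarily total. This relation is transitive and is preserved by functors of either variance. We always have $X\ret X+Y$. If $Y$ has a \emph{point}, i.e.\ a global element, then
\begin{equation}\label{eq:retracts}
1\ret Y,\qquad X\ret X\times Y,\qquad X\ret(1\pf X)\ret(Y\pf X).
\end{equation}
An idempotent $a:X\pf X$ splits through the cpo $\Fix a=\{x:X\mid a\,x=x\}$. Splittings are unique up to isomorphism and are preserved by functors.

\section{Lazy Datatypes}\label{sec:lazy}

A lazy constructor argument of type $X$ is an argument of type $1\pf X$. We treat such arguments together with infinite branching and nesting.

\begin{defi}
\emph{Strictly positive expressions} are given by the grammar
\[
F::=X\mid A\mid F+F\mid F\times F\mid A\pf F\mid\mu X.\,F,
\]
where $X$ ranges over variables and $A$ over cpo's.
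\end{defi}

For example, the type of lazy lists over $A$ is $\mu X.\,1+(1\pf A)\times(1\pf X)$.

\begin{thm}\label{thm:lazy}
In every model, each strictly positive expression denotes a locally continuous functor on $\pCpo$ that preserves total maps. Here, $\mu X.\,F$ denotes an algebra for $F$, as a functor in $X$, which is initial both over $\pCpo$ and over $\Cpo$. Its fold operator is continuous.
\end{thm}

The proof needs two lemmas. Let $C$ be a cpo with $\Bool\ret C$. We call a cpo $V$ \emph{$C$-universal} if
\[
C\ret V,\qquad V\times V\ret V,\qquad (C\pf V)\ret V.
\]
In this case also $V+V\cong\Bool\times V\ret V$.

\begin{lem}\label{lem:universal}
The cpo $V=\Nat\to((\Nat\to C)\pf C)$ is $C$-universal.
\end{lem}

\begin{proof}
Put $P=\Nat\to C$. Both $C$ and $P$ have points, and $P\cong C\times P$. Constant sequences and evaluation at $0$ give $(P\pf C)\ret V$. By \eqref{eq:retracts}, it follows that $C\ret V$ and, as $C\ret P$ and $1\ret C$, that $(C\pf 1)\ret V$. Separating even and odd indices gives $V\cong V\times V$, and currying gives
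\[
[C\to V]\;\cong\;\Nat\to((C\times P)\pf C)\;\cong\;V.
\]
It remains to show that $(C\pf V)\ret(C\pf 1)\times[C\to V]$. The section maps $g$ to $({!}\,g,\bar g)$. Here, $!$ is the total map to $1$, and $\bar g\,c\,n$ is the partial function $\lambda p.\,g\,c\,n\,p$, which is defined at $p$ only if $g\,c$ is defined. The retraction maps $(d,h)$ to $\lambda c.\,(h\,c\restriction d\,c\text{ is defined})$. Both maps are continuous, since suprema are pointwise.
\end{proof}

The second lemma is the familiar construction of minimal invariants~\cite{Sco76,Fre90,Pit96}. We give the proof in order to make plain that it needs no unique choice.

\begin{lem}\label{lem:minimal}
Let $F$ be a locally continuous endofunctor of $\pCpo$ that preserves total maps, and let $FV\ret V$. Then $F$ has an algebra $\inn:FM\cong M$ with $M\ret V$ which is initial over $\pCpo$ and over $\Cpo$. Its fold operator is continuous.
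\end{lem}

\begin{proof}
Let $s:FV\to V$ and $t:V\pf FV$ satisfy $ts=\id$. Define $e_0=\bot$ and $e_{n+1}=s\,(Fe_n)\,t$, and put $e=\bigsqcup_ne_n$. By induction, $e_ke_n=e_{\min(k,n)}$. Hence $ee_ne=e_n$ and $ee=e$. Moreover, $e=s\,(Fe)\,t$ and so $tes=Fe$.

Split $e$ as $mq$, with $m:M\to V$, $q:V\pf M$, and $qm=\id$. Put $\inn=q\,s\,(Fm)$ and $\out=(Fq)\,t\,m$. Then
\[
\out\;\inn=(Fq)(tes)(Fm)=F(qem)=\id,\qquad
\inn\;\out=q\,s\,(Fe)\,t\,m=qem=\id.
\]
The maps $h_n=qe_nm$ satisfy $h_0=\bot$ and $\bigsqcup_nh_n=\id$. Since $ee_ne=e_n$, they also satisfy $h_{n+1}=\inn\,(Fh_n)\,\out$.

Given $b:FX\pf X$, define $g_0=\bot$ and $g_{n+1}=b\,(Fg_n)\,\out$. Then $\fold\,b=\bigsqcup_ng_n$ is a homomorphism, and depends continuously on $b$. If $g$ is any homomorphism, then $gh_n=g_n$ by induction, so that $g=\fold\,b$.

Finally, let $b$ be total. Since $F$ preserves total maps, both $!:X\to1$ and $!:M\to1$ are homomorphisms into the algebra $!:F1\to1$. By uniqueness, ${!}\,(\fold\,b)={!}$. Thus $\fold\,b$ is total.
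\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lazy}]
Let $C$ be the sum of $\Bool$ and of all cpo's occurring in the given expression. We prove the claim by induction on subexpressions $F$, together with the assertion that $F(V,\dots,V)\ret V$ for every $C$-universal $V$. All cases are immediate except that of $\mu X.\,F(X,\vec Y)$.

Given cpo's $\vec Y$, apply Lemma~\ref{lem:universal} to the sum of $C$ and the $Y_j$. This yields a $C$-universal $V$ having all $Y_j$ as retracts. For any such $V$ we have $F(V,\vec Y)\ret F(V,V,\dots,V)\ret V$. Lemma~\ref{lem:minimal} therefore provides an initial algebra $M(\vec Y)\ret V$. Since initial algebras are unique up to isomorphism, this also proves the additional assertion.

For maps $\vec g$, put $M(\vec g)=\fold\,(\inn\;F(\id,\vec g))$. This is continuous in $\vec g$, and total if the $g_j$ are total. It is the unique $h$ with $h=\inn\;F(h,\vec g)\;\out$, which implies the functor laws.
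\end{proof}

\begin{rem}
Theorem~\ref{thm:lazy} solves the problem posed in~\cite[Sect.~6]{Sch08}. It is stronger than the result given there even for polynomial functors, since $\Nat$ need not be flat. Consider for instance the quasitopos of bornological sets. There $\Bool$ is flat, as all maps into a finite set are bounded. But $\Nat$ is not: the chains $c_k$ that have the value $k$ from index $k$ onwards and are undefined before form a bounded set, whereas their suprema do not.
\end{rem}

\section{Recursive Types and Their Order}\label{sec:types}

We now drop all restrictions on recursion. \emph{Kinds} are generated from the kind $*$ of types by $\to$. \emph{Type expressions} are the terms of the simply typed $\lambda$-calculus over these kinds with constants
\[
1,\ a_1,\dots,a_m:*,\qquad {+},\ {\times},\ {\pf}:*\to*\to*,\qquad
\mathsf Y_\kappa:(\kappa\to\kappa)\to\kappa.
\]
The $a_j$ are the \emph{parameters}. A \emph{recursive type}, or briefly a type, is a closed expression of kind $*$.

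This covers the datatypes of Haskell~98, with mutual recursion reduced to nested recursion as usual. The elements of a type are its values in weak head normal form. Thus a strict field is represented by $\sigma$, a lazy field by $1\pf\sigma$, and a Haskell function type by $(1\pf\sigma_1)\pf\sigma_2$.

Reduce a type at the head, using $\beta$-reduction and $\mathsf Y\,M\to M\,(\mathsf Y\,M)$. Either this diverges, or it ends in a \emph{head form} $1$, $a_j$, or $\sigma_1\diamond\sigma_2$, where ${\diamond}\in\{+,\times,\pf\}$. Continuing with $\sigma_1$ and $\sigma_2$ produces the \emph{tree} of the type, in which divergence is recorded by a leaf $\bot$.

\begin{defi}
The \emph{inhabited} types are defined inductively as those whose head form is $1$, a parameter, an arrow, a sum with an inhabited operand, or a product with two inhabited operands. The remaining types are \emph{void}.

The \emph{unfolding} of a void type is $0$. The unfolding of an inhabited type is its head form, except that an arrow with a void operand is replaced by $1$. If the unfolding of $\sigma$ is $\sigma_1\diamond\sigma_2$, then $\sigma_1$ and $\sigma_2$ are the \emph{immediate components} of $\sigma$. The \emph{components} of $\tau$ are $\tau$, its immediate components, theirs, and so on.
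\end{defi}

Void types are empty in the usual least solutions of domain equations, so these simplifications do not affect the intended meaning of a type.

\begin{defi}
A \emph{realisation} of $\tau$ over cpo's $A_1,\dots,A_m$ assigns to each component $\sigma$ a cpo $D_\sigma$ and an isomorphism of $D_\sigma$ with $0$, $1$, $A_j$, or $D_{\sigma_1}\diamond D_{\sigma_2}$, according to the unfolding of $\sigma$.

It is \emph{minimal} if each $D_\sigma$ carries a chain of partial continuous endomaps $\take^\sigma_n$ with $\take^\sigma_0=\bot$ and $\bigsqcup_n\take^\sigma_n=\id$, such that under these isomorphisms $\take^\sigma_{n+1}$ is the identity in the first three cases and $\take^{\sigma_1}_n\diamond\take^{\sigma_2}_n$ in the last.
\end{defi}

Minimality is the usual take lemma. We shall construct minimal realisations, and our negative results exclude arbitrary ones.

\begin{defi}
A \emph{path} is a finite sequence of steps from a type to its left or right immediate component which visits only inhabited types. Its \emph{weight} is the number of steps into the left operand of an arrow. The \emph{order} $\ord\tau$ of an inhabited type is the supremum of the weights of the paths starting at $\tau$; void types have order $-1$. We say that $\tau$ has \emph{finite parameter order} if the paths from $\tau$ to types that unfold to a parameter have bounded weight.
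\end{defi}

If $\sigma$ has head form $1$ or $a_j$, then $\ord\sigma=0$. If it has head form $\sigma_1\diamond\sigma_2$, then $\ord\sigma=o_\diamond(\ord\sigma_1,\ord\sigma_2)$, where the monotone operations $o_\diamond$ on $\{-1,0,1,\dots,\infty\}$ are given by $o_+=\max$ and
\[
o_\times(k,l)=\begin{cases}-1&\text{if }\min(k,l)=-1,\\ \max(k,l)&\text{otherwise,}\end{cases}
\qquad
o_{\pf}(k,l)=\begin{cases}0&\text{if }\min(k,l)=-1,\\ \max(k+1,l)&\text{otherwise.}\end{cases}
\]

\begin{exa}\label{ex:types}
Lazy lists have order $1$. So does the lazy version of the nested type $\mathit{Bush}\ a=1+a\times\mathit{Bush}\,(\mathit{Bush}\ a)$. The types defined by
\[
D=\Bool+(D\pf D),\qquad D=(D\pf\Bool)\pf\Bool,\qquad T\,a=a+T\,(a\pf\Bool)
\]
have infinite order. Note that the second equation is positive, and that in the third, $T$ does not occur under an arrow at all.

A type with finitely many components has finite order iff no cyclic path passes to the left of an arrow. For such types, finite order is thus the usual condition of strict positivity.
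\end{exa}

\begin{prop}\label{prop:decidable}
It is decidable whether a type has finite order, and whether it has finite parameter order.
\end{prop}

\begin{proof}
The tree of $\tau$ is generated by a higher order recursion scheme computable from $\tau$~\cite{SW16}. By a theorem of Parys~\cite{Par18}, it is decidable whether such a tree satisfies a given sentence of weak monadic second order logic extended by the quantifier `there are arbitrarily large finite sets such that'.

A node is inhabited iff it lies in a finite set of nodes which contains no leaf $\bot$, contains a child of each of its $+$-nodes, and contains both children of each of its $\times$-nodes. Hence inhabitation, and with it the notion of path, is definable in the weak monadic logic. The order is infinite iff there are arbitrarily large finite sets of left children of arrows that lie on a single path from the root. For the parameter order, one requires in addition that the path ends in a parameter.
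\end{proof}

\section{Conservativity of Types of Finite Order}\label{sec:finite}

A \emph{result type} of $\tau$ is a type $\sigma_2$ such that some component of $\tau$ unfolds to $\sigma_1\pf\sigma_2$. A type \emph{branches} if a path of weight $0$ leads from it to a type that unfolds to a sum of two inhabited types. In the three types of infinite order in Example~\ref{ex:types}, all result types branch.

\begin{thm}\label{thm:main}
For a recursive type $\tau$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\tau$ has finite order.
\item $\tau$ has a minimal realisation in every model, over all cpo's $A_1,\dots,A_m$.
\item $\tau$ has a realisation over $1,\dots,1$ in every topos with nno.
\end{enumerate}
If all result types of $\tau$ branch, then these conditions are also equivalent to the following.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}
\item $\tau$ has a realisation over $1,\dots,1$ in every model whose internal logic is classical.
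\end{enumerate}
\end{thm}

Clearly, (b) implies (c) and (d). The implications back to (a) are proved in Sect.~\ref{sec:infinite}. In this section, we show that (a) implies (b). The cpo's $D_\sigma$ will be subtypes of a single type that is written down uniformly in the parameters, which is the sense of conservativity used in~\cite{Sch08}. In the case of polymorphic recursion, we obtain at once all instances to which $\tau$ refers.

\subsection*{A Universal Cpo for Each Order}

Fix cpo's $A_1,\dots,A_m$, and put
\[
G(Y,X)=1+A_1+\dots+A_m+(X+X)+(X\times X)+(Y\pf X).
\]
By Theorem~\ref{thm:lazy}, we have initial algebras $\Phi Y=\mu X.\,G(Y,X)$, with structure maps $\inn$ and inverses $\out$. For $g:Y'\pf Y$, let $\Phi g:\Phi Y\pf\Phi Y'$ be $\fold\,(\inn\;G(g,\id))$. This is the unique solution of
\begin{equation}\label{eq:Phi}
\Phi g=\inn\;G(g,\Phi g)\;\out.
\end{equation}
Hence $\Phi$ is a locally continuous contravariant functor on $\pCpo$.

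A \emph{projection pair} from $X$ to $Y$ consists of maps $i:X\to Y$ and $r:Y\pf X$ with $ri=\id$ and $ir\below\id$. Let $(i_0,r_0)$ be a projection pair from a cpo $U_{-1}$ to $\Phi U_{-1}$. In this section we take $U_{-1}=0$ and the nowhere defined maps; a different choice is made in Sect.~\ref{sec:classical}. For $k\ge0$, put
\[
U_k=\Ph i\,U_{k-1}\quad\text{and}\quad(i_{k+1},r_{k+1})=(\Phi r_k,\Phi i_k).
\]
Then $(i_k,r_k)$ is a projection pair from $U_{k-1}$ to $U_k$.

Fix a natural number $K\ge\ord\tau$, and abbreviate $U=U_K$, $i=i_K$, $r=r_K$, and $E=(U\pf U)$. For $-1\le k\le K$, put $p_k=i_K\cdots i_{k+1}\,r_{k+1}\cdots r_K$. Then
\[
p_{-1}\below p_0\below\dots\below p_{K-1}=ir\below p_K=\id.
\]
For $k\ge0$ we have $r\,p_{k-1}\,i=i_{K-1}\cdots i_k\,r_k\cdots r_{K-1}$, and applying $\Phi$ gives $\Phi(r\,p_{k-1}\,i)=p_k$. Define
\[
\hat G(a,b)=\inn\;G(rai,b)\;\out\qquad(a,b:E).
\]
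By \eqref{eq:Phi}, $p_k$ is the unique, and hence the least, solution of
\begin{equation}\label{eq:p}
p_k=\hat G(p_{k-1},p_k)\qquad(0\le k\le K).
\end{equation}

Next, define a chain by $q_0=\bot$ and $q_{n+1}=\hat G(q_n,q_n)$, and put $q=\bigsqcup_nq_n$. By induction, $q_n\below\id$. We have $p_{-1}=\bot\below q$. If $p_{k-1}\below q$, then $\hat G(p_{k-1},q)\below\hat G(q,q)=q$, so that $p_k\below q$ by \eqref{eq:p}. Taking $k=K$, we obtain
\begin{equation}\label{eq:q}
\textstyle\bigsqcup_nq_n=\id.
\end{equation}

\subsection*{Types as Idempotents}

Identify $U$ with $G(U_{K-1},U)$. For an endomap $h$ of one of its summands, let $[h]:E$ act as $h$ on that summand and be undefined elsewhere. We interpret the constants $1$ and $a_j$ by $[\id_1]$ and $[\id_{A_j}]$, and the three type formers by the continuous operations
\[
e_+(a,b)=[a+b],\qquad e_\times(a,b)=[a\times b],\qquad e_{\pf}(a,b)=[rai\pf b].
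\]
Interpret kinds by the pointed cpo's $E_*=E$ and $E_{\kappa\to\kappa'}=[E_\kappa\to E_{\kappa'}]$, and $\mathsf Y$ by $\fix$. Each type $\sigma$ then has a value $\sem\sigma:E$, which is invariant under reduction. In general this value is not idempotent, because $rai$ may lose information. We show that this does not happen within the order $K$.

Let $O=\{-1,\dots,K,\infty\}$, with the operations obtained from the $o_\diamond$ by identifying all values above $K$ with $\infty$. Define predicates $Q_k$ on $E$, for $k\in O$, by taking $Q_\infty$ to be true and, for $k\le K$,
\[
Q_k(a)\iff aa=a\ \wedge\ a\below p_k\ \wedge\ \forall n.\ aq_n=q_na.
\]
These predicates increase with $k$, hold of $\bot$, and are closed under suprema of chains. Only $\bot$ satisfies $Q_{-1}$. If $Q_{K-1}(a)$, then $a=aa\below ira\below a$, and similarly on the other side. Hence
\begin{equation}\label{eq:ir}
ira=a=air\qquad\text{whenever }Q_{K-1}(a).
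\end{equation}

\begin{lem}\label{lem:operations}
The values of $1$ and $a_j$ satisfy $Q_0$. If $Q_k(a)$ and $Q_l(b)$, then $e_\diamond(a,b)$ satisfies $Q_{o_\diamond(k,l)}$.
\end{lem}

\begin{proof}
The map $\hat G(a,b)$ acts on each summand separately, namely as the identity on the constant summands and as $b+b$, $b\times b$, and $rai\pf b$ on the others. By \eqref{eq:p} and the definition of $q_{n+1}$, this describes $p_j$ for $j\ge0$ as well as $q_{n+1}$. Every map commutes with $q_0=\bot$. The claim about the constants follows.

Let $0\le j\le K$. If $a$ and $b$ satisfy $Q_j$, then so do $[a+b]$ and $[a\times b]$, by functoriality and monotonicity. Moreover, $[\bot+\bot]=[a\times\bot]=[\bot\times b]=\bot$ for all $a$ and $b$. This settles sums and products.

Suppose now that $Q_{j-1}(a)$ and $Q_j(b)$. By \eqref{eq:ir}, $rai$ is idempotent, and
\[
(rai)(rq_ni)=r\,a\,q_n\,i=r\,q_n\,a\,i=(rq_ni)(rai).
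\]
Also $rai\below r\,p_{j-1}\,i$. Hence $[rai\pf b]$ satisfies $Q_j$. Finally, if one of $a$ and $b$ is $\bot$, then $e_{\pf}(a,b)=e_{\pf}(\bot,\bot)$, which satisfies $Q_0$ by the case $j=0$.
\end{proof}

\begin{lem}\label{lem:relation}
If $\ord\sigma\le K$, then $\sem\sigma$ satisfies $Q_{\ord\sigma}$.
\end{lem}

\begin{proof}
Interpret type expressions a second time, outside the model, in the finite posets $O_\kappa$ of monotone functions over $O_*=O$. The constants $1$ and $a_j$ are interpreted by $0$, the type formers by the $o_\diamond$, and $\mathsf Y$ by least fixed points. Write $v(\sigma)$ for the value of $\sigma$. By the approximation theorem for the $\lambda\mathsf Y$-calculus~\cite[Sect.~6.1]{AC98}, $v(\sigma)$ is the supremum of the values of the finite truncations of the tree of $\sigma$, with the least element at the leaves $\bot$ and at the cut-off points. By induction on the depth and the equations for $\ord$ in Sect.~\ref{sec:types}, these values are bounded by the image of $\ord\sigma$ in $O$. So it suffices to prove $Q_{v(\sigma)}(\sem\sigma)$.

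Extend the predicates to all kinds by putting, for $\varphi\in O_{\kappa\to\kappa'}$ and $f:E_{\kappa\to\kappa'}$,
\[
Q_\varphi(f)\iff\bigwedge_{\psi\in O_\kappa}\forall x:E_\kappa.\ Q_\psi(x)\Rightarrow Q_{\varphi\psi}(f\,x).
\]
The conjunction is finite, so this is a formula of the internal logic. By induction on kinds, each $Q_\varphi$ holds of $\bot$ and is closed under suprema of chains.

Suppose that $Q_\varphi(f)$, where $\varphi\in O_{\kappa\to\kappa}$ has least fixed point $\psi$. Then $f$ preserves $Q_\psi$, so that $Q_\psi(\fix f)$. Thus the two interpretations of $\mathsf Y$ are related. The same holds for the other constants by Lemma~\ref{lem:operations}. By the usual induction on terms, the two interpretations of every closed expression are related.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(a)} implies {\rm(b)}]
Every component $\sigma$ of $\tau$ has order at most $K$. By Lemma~\ref{lem:relation}, $\sem\sigma$ is idempotent and commutes with the $q_n$. Put $D_\sigma=\Fix\sem\sigma$, and let $\take^\sigma_n$ be the restriction of $q_n$ to $D_\sigma$. By \eqref{eq:q}, these maps have supremum $\id$. We check the remaining conditions according to the unfolding of $\sigma$.

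If $\sigma$ is void, then $\sem\sigma=\bot$ and $D_\sigma\cong0$. If its head form is $1$ or $a_j$, then $D_\sigma$ is the corresponding summand of $U$. If its head form is an arrow with a void operand, then $\sem\sigma=e_{\pf}(\bot,\bot)$, and the only element of $D_\sigma$ is the nowhere defined function. In all these cases, $q_{n+1}$ is the identity on $D_\sigma$.

Otherwise, $\sigma$ unfolds to $\sigma_1\diamond\sigma_2$. Put $a=\sem{\sigma_1}$ and $b=\sem{\sigma_2}$. For sums and products, preservation of splittings gives $D_\sigma\cong D_{\sigma_1}\diamond D_{\sigma_2}$, and $q_{n+1}$ acts as $q_n\diamond q_n$.

For arrows, we have $\ord\sigma_1\le K-1$. By \eqref{eq:ir}, $r$ and $i$ restrict to mutually inverse maps between $\Fix a$ and $\Fix(rai)$. Hence
\[
D_\sigma\cong\Fix(rai\pf b)\cong(D_{\sigma_1}\pf D_{\sigma_2}),
\]
where $f:U_{K-1}\pf U$ corresponds to the restriction of $fr$ to $D_{\sigma_1}$. The map $q_{n+1}$ sends $f$ to $q_n\,f\,r\,q_n\,i$. As $ir$ is the identity on $D_{\sigma_1}$, the latter corresponds to $q_n\,(fr)\,q_n$, as required.
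\end{proof}

\section{Types of Infinite Order}\label{sec:infinite}

A realisation of a type of infinite order has function spaces of all orders as retracts. To make this precise, write $R^{(k)}X$ for the result of applying $(-)\pf R$ to $X$ exactly $k$ times.

\begin{lem}\label{lem:paths}
Let $(D_\sigma)$ be a realisation of $\tau$ over cpo's that have points. Suppose that a path of weight $k$ leads from $\tau$ to $\sigma$, and that $X\ret D_\sigma$. Then $1^{(k)}X\ret D_\tau$. If all result types of $\tau$ branch, then also $\Bool^{(k)}X\ret D_\tau$. Moreover, $X=1$ always satisfies the hypothesis.
\end{lem}

\begin{proof}
By induction on the definition of inhabitation, $D_\sigma$ has a point for each inhabited component $\sigma$; in the case of arrows, take the nowhere defined function. This proves the last claim.

Consider a step of a path from $\sigma'$ to $\sigma''$. If it does not enter the left operand of an arrow, then $D_{\sigma''}\ret D_{\sigma'}$, by $X\ret X+Y$ and \eqref{eq:retracts}. In particular, $\Bool\ret D_{\sigma'}$ whenever $\sigma'$ branches. If $\sigma'$ unfolds to $\sigma''\pf\sigma_2$, then $(D_{\sigma''}\pf R)\ret D_{\sigma'}$ for every $R\ret D_{\sigma_2}$. We may always take $R=1$, and we may take $R=\Bool$ if $\sigma_2$ branches. The first two claims follow by induction along the path.
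\end{proof}

\subsection*{A Countermodel with Unique Choice}

Let $I$ be a set of cardinality at most $2^{\aleph_0}$. Order $I\cup\{\rho\}$ by placing a root $\rho$ below the pairwise incomparable elements of $I$. Let $\BK_I$ be the category of those set-valued functors on this poset whose values are all bounded in cardinality by $\beth_n$, for some finite $n$ depending on the functor. These functors include the constant functor $\mathbb N$ and are closed under finite limits and power objects. So $\BK_I$ is a topos with nno.

Call a subset of a poset \emph{open} if it is upward closed and meets every $\omega$-chain whose supremum it contains. Let $Y$ be a cpo in $\BK_I$. The internal logic is given by Kripke semantics, and $\Nat$ is constant. Therefore each $Y(w)$ is a poset with suprema of $\omega$-chains, and $(Y\pf1)(\rho)$ consists of the subfunctors $S$ of $Y$ such that each $S(w)$ is open in $Y(w)$. These are ordered by inclusion, and suprema of chains are unions.

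A \emph{separated family} in a poset consists of elements $y_\alpha$ and open sets $N_\alpha$ such that $y_\alpha\in N_\beta$ iff $\alpha=\beta$. The next proof uses Hausdorff's construction of independent families~\cite{Hau36}.

\begin{lem}\label{lem:growth}
Let $Y$ be a cpo in $\BK_I$ such that $Y(\rho)$ has a separated family of size $2^{\aleph_0}$. Then no cpo in $\BK_I$ has $1^{(k)}Y$ as a retract for infinitely many $k$.
\end{lem}

\begin{proof}
We show that if $Y(\rho)$ has a separated family of infinite size $\lambda=\lambda^{\aleph_0}$, then $(Y\pf1)(\rho)$ has one of size $2^\lambda$. By induction, $(1^{(k)}Y)(\rho)$ then has at least $\beth_{k+1}$ elements, which proves the lemma.

Let $J$ be the set of pairs $(Z,Z')$ with $Z'\subseteq Z\subseteq\lambda$ and $Z$ countable. As $|J|=\lambda$, we may index the given family $(y_\alpha,N_\alpha)$ by $J$. For $\xi\subseteq\lambda$, put
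\[
J_\xi=\{(Z,\xi\cap Z)\mid Z\subseteq\lambda\text{ countable}\}.
\]
This set is not covered by countably many $J_\eta$ with $\eta\ne\xi$, since a single countable $Z$ distinguishes $\xi$ from all these $\eta$.

Let $S_\xi$ be the subfunctor of $Y$ with $S_\xi(\rho)=\bigcup_{\alpha\in J_\xi}N_\alpha$ and $S_\xi(w)=Y(w)$ for $w\in I$. Let $N'_\xi$ consist of those $S\in(Y\pf1)(\rho)$ for which $\{\alpha\mid y_\alpha\in S(\rho)\}$ is not covered by countably many $J_\eta$ with $\eta\neq\xi$. Then $N'_\xi$ is open. Since $\{\alpha\mid y_\alpha\in S_\xi(\rho)\}=J_\xi$, we have $S_\xi\in N'_\eta$ iff $\xi=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(c)} implies {\rm(a)}]
Take $|I|=2^{\aleph_0}$, and let $Y=(1\pf1)$. Then $Y(\rho)$ is the lattice of upward closed subsets of $I\cup\{\rho\}$. The elements $\{w\}$ and the open sets $\{S\mid w\in S\}$, for $w\in I$, form a separated family. If $\tau$ had infinite order and a realisation in $\BK_I$, then Lemma~\ref{lem:paths} would give $1^{(k)}Y=1^{(k+1)}1\ret D_\tau$ for infinitely many $k$. This contradicts Lemma~\ref{lem:growth}.
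\end{proof}

\subsection*{A Countermodel with Classical Logic}

Consider \emph{worlds} $u_0,u_1,u_2,\dots$ and $v_1,v_2,\dots$, where $u_n$ and $v_n$ have \emph{level} $|u_n|=|v_n|=n$. Put
\[
w'\preceq w\iff w'=w,\ \text{ or }\ |w'|<|w|\text{ and }(w',w)\text{ is not of the form }(u_n,u_{n+1}).
\]
This is a partial order, since the only exceptions concern adjacent levels. Let $I_w=\{0,\dots,|w|+1\}$.

An object of $\BL$ is a set $X$ with relations $R_w(X)\subseteq X^{I_w}$, one for each world, subject to three conditions.
\begin{enumerate}[$\bullet$]
\item Each $R_w(X)$ contains the constant tuples.
\item If $w'\preceq w$, then the restriction to $I_{w'}$ of a tuple in $R_w(X)$ lies in $R_{w'}(X)$.
\item There is $m\ge1$ such that $X$ is \emph{balanced from $m$}, i.e.\ $R_{u_n}(X)=R_{v_n}(X)$ for all $n\ge m$.
\end{enumerate}
Morphisms are the maps that preserve all relations.

\begin{prop}\label{prop:ladder}
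The category $\BL$ is a quasitopos and a model. Its internal logic is classical, and its nno is flat.
\end{prop}

\begin{proof}
Finite limits and colimits are formed on the underlying sets. Products carry the componentwise relations, equalisers the induced ones, coproducts the unions, and coequalisers the images. All these constructions preserve being balanced from $m$. Coproducts are disjoint. The regular subobjects are exactly the subsets with the induced relations, being classified by the two-element set with all tuples. It follows that formulas are evaluated on the underlying sets, and so the logic is classical.

Let $X\pfun Y$ be the set of partial maps which are morphisms on their domain of definition. Put $(g_j)_j\in R_w(X\pfun Y)$ iff the following holds for every $w'\preceq w$:
\begin{equation}\label{eq:function}
\text{if }(x_j)_j\in R_{w'}(X)\text{ and }g_j\,x_j\text{ is defined for all }j\in I_{w'},\text{ then }(g_j\,x_j)_j\in R_{w'}(Y).
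\end{equation}
The first two conditions on objects are clear. Suppose that $X$ and $Y$ are balanced from $m$, and let $n\ge m$. The worlds strictly below $v_{n+1}$ are those of level at most $n$, and the worlds strictly below $u_{n+1}$ are the same ones without $u_n$. Condition \eqref{eq:function} is the same at $u_n$ as at $v_n$, and it is the same at $u_{n+1}$ as at $v_{n+1}$. Hence $X\pfun Y$ is balanced from $m+1$.

Currying a partial morphism from $Z\times X$ to $Y$ yields a morphism $Z\to(X\pfun Y)$, by the first two conditions on $Z$. The converse follows from \eqref{eq:function} with $w'=w$. Thus $\BL$ is a finitely cocomplete pccc with equality.

The set $\mathbb N$ with only constant tuples is an nno, as every map out of it is a morphism. To see that it is flat, let $(c_j)_{j\in I_w}$ be a related tuple of chains in $1\pfun\Nat$. Each chain is eventually constant and $I_w$ is finite, so there is $n$ with $\bigsqcup c_j=c_j\,n$ for all $j$. The tuple $(c_j\,n)_j$ is related, since the constant tuple $n$ is. So $\bigsqcup$ is a morphism. The same argument applies to $\Bool$, which also has only constant tuples.
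\end{proof}

Define cpo's in $\BL$ by $B_0=\Bool$ and $B_{n+1}=(B_n\pf\Bool)$. They are finite. Thus $B_{n+1}$ consists of the monotone elements of $B_n\pfun\Bool$, with the induced relations. By \eqref{eq:function}, each $R_w(B_n)$ is downward closed in the componentwise ordering.

\begin{lem}\label{lem:detect}
For $n\ge1$, we have $R_{u_n}(B_n)\ne R_{v_n}(B_n)$.
\end{lem}

\begin{proof}
For $k\ge1$, let $\delta^k_j\in\Bool$ be true iff $j=k$. The tuple $\delta^k$ is non-constant on $I_w$ iff $|w|\ge k-1$. Define elements $x^n_j\in B_n$, for all $j\geq0$, by
\[
x^0_j=\delta^2_j,\qquad x^{n+1}_j=\lambda y.\ \bigl(\delta^{n+1}_j\restriction x^n_j\below y\bigr).
\]
Each $x^{n+1}_j$ is monotone, and is a partial morphism because it is constant on its domain. We claim that for all worlds $w$ with $|w|\ge n$,
\[
(x^n_j)_{j\in I_w}\in R_w(B_n)\iff w=u_n.
\]
For $n=0$, this holds because $\delta^2$ is constant on $I_w$ only at level $0$.

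For the inductive step, \eqref{eq:function} shows that $x^{n+1}$ is \emph{not} related at $w$ iff there is $w'\preceq w$ such that $\delta^{n+1}$ is non-constant on $I_{w'}$ and some tuple in $R_{w'}(B_n)$ lies above $x^n$. By downward closure, this says that $|w'|\ge n$ and that $x^n$ is related at $w'$. By induction, this means $w'=u_n$. Hence $x^{n+1}$ is related at $w$ iff $u_n\not\preceq w$. For $|w|\ge n+1$, this happens exactly when $w=u_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(d)} implies {\rm(a)}]
Suppose that $\tau$ has infinite order, that all its result types branch, and that it has a realisation in $\BL$. Since $\Bool\ret(1\pf\Bool)$, we have $B_n\ret\Bool^{(n+1)}1$. So Lemma~\ref{lem:paths} gives $B_n\ret D_\tau$ for infinitely many $n$.

The section of a retraction preserves the relations, and it reflects them because the retraction is defined on its image. Now $D_\tau$ is balanced from some $m$, and hence so are all its retracts. This contradicts Lemma~\ref{lem:detect}.
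\end{proof}

This completes the proof of Theorem~\ref{thm:main}. In particular,
\begin{quote}
\emph{there is a quasitopos with classical logic and a flat nno in which no cpo satisfies $D\cong\Bool+(D\pf D)$, and none satisfies $D\cong(D\pf\Bool)\pf\Bool$.}
\end{quote}

\begin{rem}
The failure in $\BL$ is not caused by a lack of large objects: every set, equipped with all tuples, is an object of $\BL$. Nor does it depend on the use of chains in the definition of cpo's. The $B_n$ are finite, so the argument applies equally to directed complete or to bifinite domains.
\end{rem}

\begin{rem}
The objects of $\BL$ are Kripke logical relations of varying arity~\cite{JT93}, and at $1\pf\Nat$ they are sequentiality relations in the sense of Sieber~\cite{Sie92}. Such relations have been used to build fully abstract models of PCF~\cite{OR95,MMS21}. Our poset of worlds is a variant of the Rieger--Nishimura ladder, and the balance condition is modelled on the invariance of intuitionistic formulas under bounded bisimulation~\cite{GZ02}.

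The closest earlier result we know is Longley's theorem that the fully abstract model of PCF has no universal simple type~\cite{Lon18}, which is obtained from an analysis of sequential procedures. It does not apply here, since a model must also admit subtypes, restriction by arbitrary formulas, and suprema of partial chains as operations.
\end{rem}

\section{Classical Higher Order Logic}\label{sec:classical}

By a \emph{model with choice} we mean a topos with nno in which epimorphisms split. Let $G_0$ be the functor $G$ of Sect.~\ref{sec:finite} without the summands $A_j$. We use the following instance of Huffman's construction~\cite{Huf09,Huf12}: in classical higher order logic with choice, one can define a cpo $S$ and an isomorphism $\inn_0:G_0(S,S)\cong S$, with inverse $\out_0$, such that $\id_S$ is the least fixed point of
\[
\Theta(h)=\inn_0\;G_0(h,h)\;\out_0.
\]
(Huffman works with pointed cpo's and strict maps, which classically form a category equivalent to $\pCpo$.)

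\begin{thm}\label{thm:classical}
For a recursive type $\tau$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\tau$ has finite parameter order.
\item $\tau$ has a minimal realisation over all cpo's in every model with choice.
\item $\tau$ has a realisation over all cpo's in every model with choice.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (c). To see that (c) implies (a), work in $\BK_\emptyset$, the category of sets of cardinality below $\beth_\omega$. Interpret all parameters by a flat cpo $A$ of size $2^{\aleph_0}$. Its singletons form a separated family. If (a) fails, then Lemma~\ref{lem:paths} gives $1^{(k)}A\ret D_\tau$ for infinitely many $k$, contrary to Lemma~\ref{lem:growth}.

To prove that (a) implies (b), we repeat the construction of Sect.~\ref{sec:finite} with $U_{-1}=S$. Let $\iota:G_0\to G$ be the inclusion, let $\iota'$ be its partial inverse, and put $\theta=\iota\iota'$. These transformations are natural. Define
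\[
i_0=\fix\,(\lambda h.\ \inn\;\iota\;G_0(\id,h)\;\out_0),\qquad
r_0=\fix\,(\lambda h.\ \inn_0\;G_0(\id,h)\;\iota'\;\out).
\]
Composing the approximations shows that $i_0r_0=\fix\,(\lambda h.\ \inn\;\theta\;G(\id,h)\;\out)\below\id$ and that $r_0i_0=\fix\,(\lambda h.\ \inn_0\;G_0(\id,h)\;\out_0)$. The approximations of the latter lie between $\Theta^n\bot$ and $\id$, so that $r_0i_0=\id$. Thus $(i_0,r_0)$ is a projection pair from $S$ to $\Phi S$. Choose $K\ge0$ bounding the weights of the paths from $\tau$ to parameters. We obtain $U$, $p_k$, and $q_n$ as before, and \eqref{eq:p} holds.

The map $p_{-1}$ is no longer $\bot$. To describe it, put $h^{(-1)}=h$ and $h^{(k)}=i_k\,h^{(k-1)}\,r_k$ for $h:S\pf S$. Then, for $k\ge0$,
\[
(\Theta h)^{(k)}=\inn\;\theta\;G(h^{(k-1)},h^{(k)})\;\out.
\]
For $k=0$, this follows from the fixed point equations of $i_0$ and $r_0$. The inductive step follows by applying \eqref{eq:Phi} to $i_{k+1}=\Phi r_k$ and $r_{k+1}=\Phi i_k$. Now $h^{(K-1)}=r\,h^{(K)}\,i$, and $h\mapsto h^{(K)}$ is continuous and preserves $\bot$. Hence $p_{-1}=\id^{(K)}$ is the least solution of
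\begin{equation}\label{eq:base}
p_{-1}=\inn\;\theta\;G(r\,p_{-1}\,i,\,p_{-1})\;\out.
\end{equation}
As $\theta\below\id$, it follows that $p_{-1}\below q$. So \eqref{eq:q} holds by the same argument as before.

We replace $\ord\sigma$ by the following quantity. It is $-2$ if $\sigma$ is void, and $-1$ if $\sigma$ is inhabited but no path leads from it to a parameter. Otherwise it is the supremum of the weights of such paths. Accordingly, we add an element $-2$ to $O$ and put $p_{-2}=\bot$. The constant $1$ now has value $-1$, and the parameters have value $0$. The operations $o_+$ and $o_\times$ are defined as before, with $-2$ in the role of $-1$. The value $o_{\pf}(k,l)$ is $-1$ if $\min(k,l)=-2$, and otherwise it is $\max(k^+,l)$, where $(-1)^+=-1$ and $k^+=k+1$ for $k\ge0$.

Lemma~\ref{lem:operations} holds for these data. The only new cases are those in which the result has to satisfy $Q_{-1}$. They are proved in the same way, with \eqref{eq:base} in place of \eqref{eq:p}; note that \eqref{eq:ir} applies, since $Q_{-1}$ implies $Q_{K-1}$. The proof of Lemma~\ref{lem:relation} and the construction of the realisation are unchanged. Indeed, the latter used only that void types denote $\bot$, that all components satisfy $Q_K$, and that the left operands of arrow components satisfy $Q_{K-1}$.
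\end{proof}

\begin{rem}
The necessity of (a) is a cardinality obstruction of the kind observed by Simpson~\cite{Sim04}; Theorem~\ref{thm:classical} shows that it is the only one. For example, $D\cong A+(D\pf D)$ is solvable in classical higher order logic with choice when $A$ is bifinite~\cite{Huf09}. Our results show that it can become unsolvable in three ways: by admitting larger $A$, or, already for $A=\Bool$, by giving up either excluded middle (while keeping unique choice) or unique choice (while keeping excluded middle).
\end{rem}

\section{Conclusion}

We have determined which recursive types can be bootstrapped as cpo's. In the logic of \HasCASL, they are exactly the types of finite order, and adding unique choice does not enlarge this class. They include lazy lists and all strictly positive datatypes, which are obtained as initial algebras under the sole assumption on cpo's that they have sums. In classical higher order logic with choice, they are exactly the types of finite parameter order. Both conditions are decidable, so that they could in principle be checked by a datatype package.

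Our results concern cpo's and partial continuous function spaces. They do not address recursion through total function spaces, or lazy constructors among the unordered types of a quasitopos. For classical logic without unique choice, our criterion is exact when all result types branch; types such as $D=\Bool+(D\pf1)$ remain to be classified in that setting.

\end{document}
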